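\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title[Non-Gaussian fields with Gaussian Minkowski functionals]{Non-Gaussian isotropic random fields with exactly Gaussian Minkowski functionals at all smoothing scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In cosmology, the Minkowski functionals of excursion sets are computed over many thresholds and smoothing scales to test Gaussianity and to select models. We determine whether they can identify a random field. For every power spectrum and every $k$, we construct an isotropic, mixing, non-Gaussian field whose Minkowski functionals have exactly the Gaussian joint moments up to order $k$, simultaneously for all thresholds, windows and isotropic filters. All weakly non-Gaussian corrections vanish for the associated central limit fields. The number of connected components can nevertheless differ from its Gaussian value. Two converse results show that the obstruction is sharp. The expected functionals always reveal a bispectrum, although they can miss a trispectrum. The moments of all orders of the excursion volumes in a single ball do characterize the Gaussian field.
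\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minkowski functionals as a test of Gaussianity}

Let $X(t)$, $t\in\R^n$, be a random field observed in a window $T$. The Minkowski functionals of the excursion set $\{t\in T: X(t)\ge x\}$ include its volume, its surface area and its Euler characteristic. They entered cosmology through \cite{GMD86,MBW94,SB97} and remain in routine use \cite{CHH26,R26}.

In practice, a map is smoothed with an isotropic filter at several scales, and the functionals are plotted against $x$. The curves are compared with those of a Gaussian field, using their covariance as a measure of error. For a Gaussian field with unit variance and gradient variance $\gamma$ in each direction, the expected curves are determined by the Euler characteristic densities
\begin{equation}\label{tomita}
 \Xi_{j}(x)=(\gamma/2\pi)^{j/2}H_{j-1}(x)\varphi(x),
\end{equation}
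where $H_j$ is the Hermite polynomial and $\varphi$ is the standard normal density \cite{Tom86,AT07}. Since the functionals depend on correlation functions of all orders, they are regarded as a model-independent probe of non-Gaussianity.

The corrections to \eqref{tomita} for weakly non-Gaussian fields were derived in \cite{Mat03,MK21,KM23}. For central limit fields, Kuriki and Matsubara \cite{KM23} showed that a derivative of a correlation function never enters the expansion if its diagram contains a cycle. They conjectured that cycles mark exactly the non-Gaussianity that escapes the method.

That statement concerns individual Taylor coefficients at one smoothing scale. Each coefficient of the expansion imposes a further condition, and a change of filter mixes the diagrams with and without cycles. Thus the underlying question remains. \emph{If the Minkowski functionals agree with the Gaussian ones at every threshold and every smoothing scale, must the field be Gaussian?}

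\subsection{Scope of this paper}

We answer this question without any perturbative approximation. The answer is negative, even if the covariances and any finite number of higher moments of the functionals are also compared (Theorems \ref{thm:noise} and \ref{thm:mf}). A single non-Gaussian white noise provides examples for all power spectra and all isotropic filters at once. The same construction defeats elliptical filters and Gabor wavelets. The Betti numbers, which have been proposed as a refinement \cite{Pra19}, can distinguish such a field from the Gaussian one (Theorem \ref{thm:betti}).

We also locate the boundary of this phenomenon. The first correlation function that can be hidden from the expected functionals has order exactly four (Theorem \ref{thm:order}). Moreover, any model with an independent Gaussian component is identified by the moments of all orders of its excursion volumes, but never by the moments up to a finite order (Theorem \ref{thm:complete}).

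The construction rests on one observation. A filter that satisfies a linear differential equation has Taylor coefficients that satisfy an algebraic equation. The latter can be chosen independently of the position, the scale and the profile of the filter.

In related work, it is known that the Cram\'er--Wold theorem fails for a set of directions contained in an algebraic hypersurface \cite{BMR97,CFR07}. We use that device in \eqref{nu}. Modifying a process independently in cells goes back to examples such as \cite{BS84}, and textures with prescribed low-order statistics were studied in \cite{DF81}. For the expected functionals alone, there is an easy example, namely a randomly rotated Gaussian field with cubic symmetry. However, it is not ergodic, and each of its realizations comes from a Gaussian field. We know of no earlier mixing example.

Our results concern identifiability. We give no numerical lower bound for the hidden cumulants, and we do not claim that a physical model produces these fields. The diagram conjecture of \cite{KM23} is neither used nor proved here.

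Section \ref{sec:prelim} collects the definitions and the known results that we need. The theorems are stated in Section \ref{sec:main}, illustrated in Section \ref{sec:examples}, and proved in Section \ref{sec:proofs}. Two lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, and rigid motions include reflections. We write $j^Df(t)$ for the \emph{jet} $(\partial^\alpha f(t))_{|\alpha|\le D}$, and $\|\cdot\|$ for the norm of $L^2(\R^n)$.

\subsection{Minkowski functionals and critical points}

A \emph{window} is a compact convex polytope $T$ of any dimension. Put $T_x(f)=\{t\in T:f(t)\ge x\}$. Up to constants, the Minkowski functionals are the Lipschitz--Killing curvatures $\cL_0,\dots,\cL_n$, given by Crofton's formula
\begin{equation}\label{crofton}
 \cL_j(T_x(f))=c_{n,j}\int\chi(T_x(f)\cap A)\,\dd A .
\end{equation}
The integral is over affine subspaces of dimension $n-j$. Thus $\cL_0=\chi$, and $\cL_n$ is the volume.

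Let $K$ be a polytope. For a relatively open face $F$, let $\nabla_F$ be the gradient along $F$ and $N_F$ the outer normal cone. Call a smooth $f$ \emph{regular} if, for every $F$, the zeros of $\nabla_Ff$ in $\overline F$ lie in $F$, are nondegenerate, and satisfy $f\ne x$. For such $f$, Morse theory \cite[Chapter 9]{AT07} gives $\chi(K_x(f))=\sum_FS_{F,g_F}(f)$, where
\begin{equation}\label{morse}
\begin{gathered}
 S_{F,g}(f)=\sum_{t\in F:\ \nabla_Ff(t)=0}g(j^2f(t)),\\
 g_F=\operatorname{sgn}\det(-\nabla_F^2f)\,\1\{f\ge x\}\,\1\{\nabla f\in N_F\}.
\end{gathered}
\end{equation}
Both $S_{F,g_F}$ and $S_{F,1}$ are constant in a $C^2$-neighborhood of a regular function.

\subsection{White noise and smoothed fields}

A \emph{white noise} is a linear map $\eta$ from $L^2(\R^n)$ to centered random variables with $\E[\eta(h)^2]=\|h\|^2$. It is \emph{isotropic} if its law is invariant under rigid motions. It has \emph{finite range} if its restrictions to sets farther apart than some constant are independent. The Gaussian white noise is denoted by $\xi$.

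A \emph{kernel} is a nonzero real function $w$ whose derivatives of all orders belong to $L^2$. Put
\[
 X_w(t)=\eta(w(t-\cdot)),\qquad G_w(t)=\xi(w(t-\cdot)).
\]
Both fields have power spectrum $|\widehat w|^2$ and, by Sobolev's inequality, $C^\infty$ versions. For an integrable filter $W$ we have $W*X_w=X_{W*w}$.

An isotropic Gaussian field with power spectrum $P$, smoothed by a radial filter $W$, is $G_w$ with $\widehat w=\widehat W\sqrt P$. Hence a statement about all radial kernels covers all power spectra, filter profiles and smoothing scales for which the smoothed field is $C^\infty$.

\subsection{Facts on smooth fields}

\begin{itemize}
\item[(F1)] All jets of $G_w$ at a point are nondegenerate. The Cameron--Martin space of $G_w$ is dense in $C^2$ of any closed ball, so that $G_w$ has full support there. Both facts hold because a nonzero entire function cannot vanish on $\{\widehat w\ne0\}$, a set of positive measure.
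\item[(F2)] Let $V$ be a $C^2$ random field from an open subset of $\R^a$ to $\R^b$. Suppose that $V(t)$ has a density that is bounded, locally uniformly in $t$. Almost surely, $V$ has no zero if $b>a$, and no degenerate zero if $b=a$ \cite[Propositions 6.5 and 6.11]{AW09}.
\item[(F3)] Consider a centered $C^\infty$ Gaussian field whose jets of all orders are nondegenerate at each point. Its number of critical points in a compact set has moments of all orders \cite{GS24}.
\item[(F4)] Let $f$ be deterministic and smooth, and let $g\ge0$ be bounded and Borel. The Kac--Rice formula \cite[Theorems 6.2 and 6.4]{AW09} gives $\E[S_{F,g}(f+G_w)]=\int_F\Psi(j^2f(t))\,\dd t$, where $\Psi\ge0$ does not depend on $f$.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Filters of bounded complexity}

We fix an auxiliary function $\phi$.

\begin{assumption}\label{ass}
The function $\phi$ is real and radial, $\widehat\phi\ne0$ almost everywhere, and $(1+|\omega|)^j\widehat\phi(\omega)$ is bounded for every $j$.
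\end{assumption}

Any nonzero radial $\phi\in C_c^\infty$ will do, and only Section \ref{sec:aniso} uses another choice. We say that $u$ has \emph{complexity at most $r$} if
\begin{equation}\label{pde}
 \sum_{|\alpha|+|\beta|\le r}c_{\alpha\beta}\,t^\alpha\partial^\beta u=0
\end{equation}
for some real constants $c_{\alpha\beta}$, not all zero. Let $\cH_r$ be the set of $h\in L^2$ such that
\[
 \phi*h=\sum_{i=1}^r p_i(\partial)u_i,
\]
where each $p_i$ is a polynomial of degree at most $r$ and each $u_i$ is a smooth function of complexity at most $r$. This set is invariant under rigid motions and multiplication by scalars.

Every radial kernel $w$ belongs to $\cH_2$, because $t_1\partial_2-t_2\partial_1$ annihilates $\phi*w$. So does every kernel that is invariant under the rotations of some plane.

\subsection{Undetectable non-Gaussianity}

\begin{theorem}\label{thm:noise}
Under Assumption \ref{ass}, for all $r$ and $m_0$ there exist an even integer $m>m_0$ and an isotropic mixing white noise $\eta$ with the following properties.
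\begin{itemize}
\item[(i)] $\eta(h)\sim\cN(0,\|h\|^2)$ for every $h\in\cH_r$.
\item[(ii)] $\eta$ has moments of all orders, and its cumulants of orders $3,\dots,m-1$ vanish.
\item[(iii)] For every kernel $w$, the $m$-point correlation function of $X_w$ is not identically zero. The laws of $X_w$ and $G_w$ are mutually singular.
\end{itemize}
If $\phi$ has compact support, then $\eta$ has finite range.
\end{theorem}

Let $w_1,\dots,w_k\in\cH_{r_0}$ be kernels, and let $r\ge kr_0+L$. Every linear combination of the entries of the jets $j^LX_{w_i}(t_i)$ is of the form $\eta(h)$ with $h\in\cH_r$. Hence (i) implies
\begin{equation}\label{jets}
 \bigl(j^LX_{w_i}(t_i)\bigr)_{i\le k}\ \overset{d}{=}\ \bigl(j^LG_{w_i}(t_i)\bigr)_{i\le k}
 \qquad\text{for all }t_1,\dots,t_k .
\end{equation}

\begin{theorem}\label{thm:mf}
Let $k$ be even, and let $\eta$ be an isotropic white noise satisfying {\rm(i)} with $r\ge2k+2$.
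\begin{itemize}
\item[(a)] For all $l\le k$, radial kernels $w_i$, windows $T^i$, thresholds $x_i$ and indices $j_i$,
\[
 \E\prod_{i=1}^l\cL_{j_i}\bigl(T^i_{x_i}(X_{w_i})\bigr)=\E\prod_{i=1}^l\cL_{j_i}\bigl(T^i_{x_i}(G_{w_i})\bigr),
\]
and both sides are finite.
\item[(b)] Suppose that $\eta$ has finite range. Let $M_R$, $R\in\mathbb{N}$, be a vector of finitely many Minkowski functionals in $[0,R]^n$, with fixed thresholds and compactly supported radial kernels. Then $\E[M_R]$ is the same for $\eta$ and $\xi$, and $R^{-n/2}(M_R-\E[M_R])$ converges to the same normal law for both.
\end{itemize}
\end{theorem}

In the setting of (b), consider a test whose rejection region has a boundary that is null for the limit law. Its asymptotic power against $\eta$ equals its size. In contrast, the empirical $m$th moment of a suitable linear statistic separates the two fields with probability tending to one.

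The properties in Theorem \ref{thm:noise} pass to $N^{-1/2}(\eta_{(1)}+\dots+\eta_{(N)})$, where the $\eta_{(i)}$ are independent copies of $\eta$. The corresponding central limit fields are therefore non-Gaussian and satisfy \eqref{tomita} exactly, for every $N$ and every radial kernel of unit norm. All correction terms in the expansion of \cite{KM23} vanish.

The topology of the excursion sets need not be Gaussian. Let $\beta_R(f)$ be the number of connected components of $\{f\ge x\}$ contained in the open ball of radius $R$ about the origin.

\begin{theorem}\label{thm:betti}
Let $\phi$ have compact support, let $w$ be a compactly supported radial kernel, and let $x\in\R$ and $r\ge2$. There is an isotropic white noise of finite range that satisfies {\rm(i)} and for which
\[
 \lim_{R\to\infty}R^{-n}\bigl(\E[\beta_R(X_w)]-\E[\beta_R(G_w)]\bigr)
\]
exists and is nonzero. The sign of the limit can be prescribed.
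\end{theorem}

\subsection{Detectable non-Gaussianity}

For the expected functionals, the lowest order that can be hidden is four.

\begin{theorem}\label{thm:order}
{\rm(a)} Let $X$ be a continuous isotropic field with $\E|X(0)|^3<\infty$. Suppose that, for every radial Schwartz function $W$, the expected excursion volumes of $W*X$ are those of a centered Gaussian field. Then the $3$-point correlation function of $X$ vanishes.

{\rm(b)} There is an isotropic white noise of finite range such that, for every radial kernel $w$, all expected Minkowski functionals of $X_w$ equal those of $G_w$, while the $4$-point correlation function of $X_w$ is not identically zero.
\end{theorem}

Finally, the restriction to finitely many moments cannot be removed. Fix a closed ball $B$ centered at the origin. Let $\mathcal W$ be the space of radial Schwartz functions whose Fourier transforms have compact support, and put
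\[
 V_X(W,x)=\operatorname{Vol}\{t\in B:W*X(t)\ge x\},\qquad W\in\mathcal W,\ x\in\R .
\]

\begin{theorem}\label{thm:complete}
Let $X^0=Y+G_w$, where $w$ is a radial kernel and $Y$ is any continuous isotropic field with finite variance, independent of $G_w$. Let $X$ range over the continuous isotropic fields with finite variance.
\begin{itemize}
\item[(a)] If $V_X$ and $V_{X^0}$ have the same joint moments of all orders, then $X\overset d=X^0$.
\item[(b)] For every $k$, there is an $X$ whose law differs from that of $X^0$ such that $V_X$ and $V_{X^0}$ have the same joint moments up to order $k$.
\end{itemize}
\end{theorem}

\section{Examples}\label{sec:examples}

\subsection{A planar field with Gaussian area fractions}

Let $n=2$. If $u$ is radial about any center, then $\nabla u$ and $\nabla\Delta u$ are parallel. Hence
\[
 Q=(\partial_1u\,\partial_2\Delta u-\partial_2u\,\partial_1\Delta u)^2
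\]
vanishes, whatever the center and the profile. Proposition \ref{prop:construction} below turns this identity into a noise for which $X_w(t)$ is exactly normal for every radial kernel $w$. The trispectrum of the noise is a positive multiple of the symmetrization of
\[
 (\omega_1\wedge\omega_2)(|\omega_2|^2-|\omega_1|^2)\,(\omega_3\wedge\omega_4)(|\omega_4|^2-|\omega_3|^2)\prod_{j=1}^4\widehat\phi(\omega_j).
\]
It is nonzero because $Q$ is a square. The general theorem replaces $Q$ by a relation among derivatives of higher order.

\subsection{Anisotropic filters}\label{sec:aniso}

Suppose that a radial power spectrum satisfies $P(\omega)\ge c|\omega|^{2s}e^{-a|\omega|^2}$ for some $a,c>0$ and some integer $s\ge0$. Then $\widehat\phi=|\omega|^{2s}e^{-a|\omega|^2}/\sqrt P$ satisfies Assumption \ref{ass}. If $\widehat w=\widehat W\sqrt P$, then $\phi*w=(-\Delta)^s(\Gamma*W)$, where $\widehat\Gamma=e^{-a|\omega|^2}$. The identity
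\[
 \Gamma*(t_iW)=(t_i+2a\partial_i)(\Gamma*W)
\]
shows that convolution with $\Gamma$ does not increase the complexity.

Thus \eqref{jets} can be achieved simultaneously for all filters $W$ of bounded complexity for which $w$ is a kernel. This class includes
\begin{itemize}
\item elliptical filters $W_0(|At|)$, with arbitrary profile $W_0$ and invertible matrix $A$;
\item Gabor wavelets $e^{-|At|^2}\cos\langle\omega,t\rangle$;
\item indicators of ellipsoids and boxes, which satisfy $b\,\partial_1W=0$ for a polynomial $b$ that vanishes on the boundary.
\end{itemize}
By Lemma \ref{lem:transfer} below, the volumes and Euler characteristics obtained with all these filters can again be given Gaussian joint moments up to any prescribed order.

\section{Proofs of the main results}\label{sec:proofs}

We first turn an algebraic relation among jets into a noise, and then pass from jets to Minkowski functionals. The remaining theorems are proved afterwards. For a fixed $D$, write $J(h)=j^D(\phi*h)(0)$. A \emph{form} is a homogeneous polynomial.

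\subsection{Construction of the noise}

\begin{proposition}\label{prop:construction}
Let $Q$ be a form of degree $m\ge3$ on the space of $D$-jets. There is an isotropic mixing white noise $\eta$, with moments of all orders, such that the following hold.
\begin{itemize}
\item[(a)] If $Q(J(h\circ\sigma))=0$ for all rigid motions $\sigma$, then $\eta(h)\sim\cN(0,\|h\|^2)$.
\item[(b)] For every $h$, the cumulants of $\eta(h)$ of orders $3,\dots,m-1$ vanish. The $m$th cumulant is $\kappa\int Q(J(h\circ\sigma))\,\dd\sigma$, where $\dd\sigma$ is Haar measure and $\kappa>0$ is a constant.
\end{itemize}
If $\phi$ has compact support, then $\eta$ has finite range.
\end{proposition}

\begin{proof}
\emph{Step 1: cells.}
The space $E=\{p(\partial)\phi:\deg p\le D\}$ has dimension $d=\binom{D+n}{n}$. Choose a basis $e_1,\dots,e_d$, and put $y(h)=(\langle h,e_j\rangle)_{j\le d}$. Since
\[
 \langle h,p(\partial)\phi\rangle=p(-\partial)(\phi*h)(0),
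\]
the vector $y(h)$ is $J(h)$ written in other linear coordinates. We regard $Q$ as a form in $y$.

Take a unit-rate Poisson process and keep the points that have no other point within distance $\varrho\ge1$. The retained points $c$ form an isotropic process of some intensity $\lambda>0$. Attach to them independent Haar-distributed matrices $O_c\in O(n)$. Put $\sigma_c(t)=c+O_ct$ and $y_c(h)=y(h\circ\sigma_c)$.

Sobolev's inequality on disjoint balls and Assumption \ref{ass} give
\[
 \sum_c|y_c(h)|^2\le C\sum_{|\alpha|\le D+n}\|\partial^\alpha(\phi*h)\|^2\le C'\|h\|^2,
\]
with deterministic constants. Rescale the basis so that $C'\le1$. The symmetric operator $\Sigma$ defined by $\langle\Sigma h,h\rangle=\sum_c|y_c(h)|^2$ then satisfies $0\le\Sigma\le I$.

If $\phi$ has compact support, we instead choose $\varrho$ so that the support lies in the ball of radius $\varrho/2$, and we choose the basis orthonormal. Then $\Sigma$ is a sum of orthogonal projections that act in disjoint balls.

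\emph{Step 2: the law in one cell.}
Let $\varphi_d$ be the standard normal density on $\R^d$. Take $g\in C_c^\infty(\R^d)$ with $\int g=1$, and take $\varepsilon>0$ so small that $|\varepsilon Q(-\partial)g|\le\varphi_d$. Then
\begin{equation}\label{nu}
 \nu=\varphi_d+\varepsilon Q(-\partial)g
\end{equation}
is a probability density. Its characteristic function is $e^{-|y|^2/2}+\varepsilon i^mQ(y)\widehat g(y)$, where $\widehat g(y)=\int e^{i\langle y,z\rangle}g(z)\,\dd z$. In particular, $\nu$ has mean zero and identity covariance.

\emph{Step 3: the noise.}
Let the $\zeta_c$ be independent with density $\nu$, let $\xi$ be independent of everything else, and define
\[
 \eta(h)=\xi\bigl((I-\Sigma)^{1/2}h\bigr)+\sum_c\langle y_c(h),\zeta_c\rangle .
\]
Given $(\sigma_c)$, this is a sum of independent centered variables of total variance $\|h\|^2$. By Rosenthal's inequality, it has moments of all orders.

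The noise $\eta$ is an equivariant function of a marked Poisson process and an independent Gaussian white noise. Hence it is isotropic and mixing. If $\phi$ has compact support, this function is local, and $\eta$ has finite range.

Writing $y_c=y_c(h)$, we have
\[
 \E\bigl[e^{is\eta(h)}\mid(\sigma_c)\bigr]
 =e^{-s^2\|h\|^2/2}\prod_c\Bigl(1+\varepsilon(is)^mQ(y_c)\,\widehat g(sy_c)\,e^{s^2|y_c|^2/2}\Bigr).
\]
This proves (a). Since $\sum_c|y_c|^2\le\|h\|^2$, the product equals
\[
 1+\varepsilon(is)^m\sum_cQ(y_c)+O(|s|^{m+1})\qquad(s\to0),
\]
with a deterministic error bound. Taking the expectation and using Campbell's formula proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:noise}}

The required relation is supplied by the following lemma, which is proved in Section \ref{app:count}.

\begin{lemma}\label{lem:relation}
For every $r$, there are $D\ge1$ and a nonzero form $Q_0$ of positive degree such that $Q_0(J(h))=0$ for all $h\in\cH_r$.
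\end{lemma}

Apply Proposition \ref{prop:construction} to an even power $Q$ of $Q_0$ whose degree $m$ exceeds $\max(m_0,2)$. Property (i) follows because $\cH_r$ is invariant under rigid motions. Property (ii) follows by polarization.

For (iii), let $h$ range over the finite linear combinations of the functions $w(t-\cdot)$. The vectors $y(h)$ fill $\R^d$. Otherwise, some nonzero $e\in E$ would satisfy $\widehat e\,\widehat w=0$ almost everywhere, which is impossible because $\widehat e\ne0$ almost everywhere.

Choose such an $h$ with $Q(y(h))>0$. The function $\sigma\mapsto Q(J(h\circ\sigma))$ is continuous, nonnegative and not identically zero. Hence $\eta(h)$, which is a finite linear combination of values of $X_w$, has a positive $m$th cumulant. The laws of $X_w$ and $G_w$ are thus distinct and ergodic, and so they are mutually singular. \qed

\subsection{Proof of Theorem \ref{thm:mf}}

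The sums in \eqref{morse} are singular functions of the jets, so the passage from \eqref{jets} to their moments needs an argument. It is given in Section \ref{app:transfer}.

\begin{lemma}\label{lem:transfer}
Let $k$ be even. Suppose that \eqref{jets} holds with $L=2$ for all choices of $w_1,\dots,w_k$ from some set of kernels. For $w$ in this set, $X_w$ is almost surely regular for any given polytope and threshold. The variables $S_{F,g}(X_w)$, with $g=g_F$ or $g=1$, belong to $L^k$. Their joint moments up to order $k$ equal those of the variables $S_{F,g}(G_w)$.
\end{lemma}

The lemma applies to the set of all radial kernels. By \eqref{morse}, the variables $\chi(T_x(X_w)\cap A)$ therefore have the Gaussian joint moments up to order $k$.

The polytope $T\cap A$ has a bounded number of faces, and each face lies in a cube of the same dimension and of bounded size. By isotropy, the $L^k$ norm of the number of critical points in such a cube does not depend on its position. Thus $\chi(T_x(X_w)\cap A)$ is bounded in $L^k$ uniformly in $A$. The subspaces that meet $T$ have finite measure, so \eqref{crofton} and Fubini's theorem prove (a).

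For (b), additivity expresses $M_R$ as a sum over the open faces of the unit grid in $[0,R]^n$. The summands are square integrable, stationary under $\mathbb Z^n$, and of finite range of dependence. The faces on the boundary contribute a variance $O(R^{n-1})$. The central limit theorem for finitely dependent fields \cite{Ros69} gives a centered normal limit with covariance $\lim R^{-n}\operatorname{Cov}(M_R)$. By (a), the mean and covariance of $M_R$ are the same for both noises. \qed

\subsection{Proof of Theorem \ref{thm:betti}}

We use the form $Q$ from the proof of Theorem \ref{thm:noise} and the compactly supported version of the construction. Let $U$ be an open ball about the origin that contains the supports of $f_j=w*e_j$. Enlarge $\varrho$ so that the ball of radius $\varrho/2$ contains $\overline U+\operatorname{supp}w$.

In the coordinates $\sigma_c$, the field on $\overline U$ is $Y_c+\sum_j\zeta_{c,j}f_j$. Here $Y_c$ depends only on $\xi$ in the cell of $c$. Outside $U$, the field does not depend on $\zeta_c$.

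We now let $\zeta_c$ have the density \eqref{nu} when $Y_c$ lies in a set $\mathcal E$, and the density $\varphi_d$ otherwise. The function $g$ may have any integral. Conditionally on $\xi$ and $(\sigma_c)$, we have $\langle y,\zeta_c\rangle\sim\cN(0,|y|^2)$ in both cases whenever $Q(y)=0$. Thus we again obtain an isotropic white noise of finite range satisfying (i). It remains to choose $\mathcal E$ and $g$.

\emph{Step 1: a chain of beads.}
The $f_j$ are linearly independent. Choose $t_1,\dots,t_d\in U$ such that $M=(f_j(t_i))_{i,j}$ is invertible. Its $i$th row is $M_i=y(w(t_i-\cdot))$, so $Q(M_i)=0$.

Take a smooth simple closed curve in $U$ that passes through $t_i$ at the angle $\theta=2\pi i/d$. In tubular coordinates $(\theta,v)$ around it, put
\[
 f=x+a\sin^2(d\theta/2)-|v|^2
\]
with $a>0$ small. Extend $f$ smoothly to $\overline U$ with $f<x$ outside the tube. The set $\{f\ge x\}$ is a closed chain of $d$ beads that touch at the points $t_i$.

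Let $\tilde f$ be $C^2$-close to $f$. Then $\tilde f$ is strictly concave in $v$, and $\max_v\tilde f(\theta,v)$ has one local minimum near each angle $2\pi i/d$. The value of this minimum is
\[
 v_i=\tilde f(t_i)+O(\|\tilde f-f\|_{C^2}^2).
\]
Consequently, the set $\{\tilde f\ge x\}$ has $\max(1,\#\{i:v_i<x\})$ components in $\overline U$, and it does not meet $\partial U$.

\emph{Step 2: the effect of one cell.}
Define
\[
 b(z)=\max(1,\#\{i:\langle M_i,z\rangle<0\})=\sum_i\1\{\langle M_i,z\rangle<0\}+\prod_i\1\{\langle M_i,z\rangle\ge0\}.
\]
The operator $Q(\partial)$ annihilates each term of the sum, because $Q(M_i)=0$. It does not annihilate the product. Indeed, differentiating the product once in each coordinate $\langle M_i,z\rangle$ gives a multiple of $\delta_0$, and $Q(\partial)\delta_0\ne0$. Hence there is $g_0\in C_c^\infty(\R^d)$ for which $\int b\,Q(-\partial)g_0$ is nonzero and has the prescribed sign.

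Let $\delta>0$. By (F1) and Fubini's theorem, there is $\zeta^0\in\R^d$ such that
\[
 \mathcal E=\Bigl\{Y:\bigl\|Y+\textstyle\sum_j\zeta_j^0f_j-f\bigr\|_{C^2(\overline U)}<\delta^2\Bigr\}
\]
has positive probability. Put $g(\zeta)=g_0((\zeta-\zeta^0)/\delta)$.

For $Y\in\mathcal E$ and $\zeta=\zeta^0+\delta z$ with $z\in\operatorname{supp}g_0$, Step 1 gives
\[
 v_i=x+\delta\langle M_i,z\rangle+O(\delta^2).
\]
Thus the number $n(Y,\zeta)$ of components in $U$ is at most $d$. It equals $b(z)$ outside a set of $z$ of measure $O(\delta)$, uniformly in $Y\in\mathcal E$. For small $\delta$, it follows that
\[
 \vartheta=\varepsilon\,\E\Bigl[\1\{Y\in\mathcal E\}\int n(Y,\zeta)\,Q(-\partial)g(\zeta)\,\dd\zeta\Bigr]
\]
is nonzero and has the prescribed sign. Here $\varepsilon$ is chosen after $g$, as in \eqref{nu}.

\emph{Step 3: summation over the cells.}
If all the $\zeta_c$ are standard normal, the field has the law of $G_w$, and $\E[\beta_R]<\infty$ by (F3). Condition on $(\sigma_c)$, and change the laws of the finitely many relevant $\zeta_c$ one at a time.

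When $Y_c\in\mathcal E$ and $\zeta_c\in\operatorname{supp}g$, the components outside $\sigma_c(U)$ do not depend on $\zeta_c$. They contribute nothing to the change, since $\int Q(-\partial)g=0$. Therefore $\E[\beta_R]$ changes by exactly $\vartheta$ for each cell inside the ball of radius $R$, and by a bounded amount for each cell that meets its boundary. The limit in the theorem is $\lambda\vartheta$ times the volume of the unit ball. \qed

\subsection{Proof of Theorem \ref{thm:order}}

(a) By hypothesis, $W*X(0)$ is centered normal. In particular, $X$ is centered. Polarization gives
\[
 \E\prod_{i=1}^3W_i*X(0)=0
\]
for all radial Schwartz functions $W_i$. The bispectrum of $X$ is an $O(n)$-invariant tempered distribution in $(\omega_1,\omega_2)$. Taking $\widehat W_i=|\omega|^{2a_i}e^{-|\omega|^2}$ shows that it annihilates
\[
 |\omega_1|^{2a_1}|\omega_2|^{2a_2}|\omega_1+\omega_2|^{2a_3}\,e^{-|\omega_1|^2-|\omega_2|^2-|\omega_1+\omega_2|^2}
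\]
for all integers $a_i\ge0$. The polynomial factors span all $O(n)$-invariant polynomials in two vectors. By invariance, the bispectrum annihilates every polynomial times this Gaussian. Such functions are dense in the Schwartz space, so the bispectrum vanishes.

(b) Let $\phi$ have compact support. Let $\Pi_D$ be the space of real polynomials $\pi(\omega_1,\omega_2,\omega_3)$ of degree at most $D$ that are invariant under $O(n)$ and under permutations of the three vectors. The ring of these invariants contains five algebraically independent elements, since the space of Gram matrices has dimension $5$ for $n=2$ and $6$ for $n\ge3$. Hence $\dim\Pi_D\ge cD^5$.

Each $\pi\in\Pi_D$ defines an $O(n)$-invariant cubic form in $j^Du(0)$, namely
\[
 C_\pi(u)=\pi(\partial_{s_1},\partial_{s_2},\partial_{s_3})\,u(s_1)u(s_2)u(s_3)\big|_{s_1=s_2=s_3=0}.
\]
If $\eta(h)$ is a linear combination of the entries of $j^2X_w(t)$ with $w$ radial, then
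\[
 u=\phi*h=q(\partial)v(|\cdot-t|^2/2),
\]
where $\deg q\le2$ and $v$ is smooth. By invariance, we may take $t=(\tau,0,\dots,0)$. Then $C_\pi(u)$ is a polynomial of degree at most $D+6$ in $\tau$. It is cubic in the coefficients of $q$, and cubic in the numbers $v^{(i)}(\tau^2/2)$, $i\le D+2$.

The identical vanishing of this polynomial imposes $O(D^4)$ linear conditions on $\pi$. For large $D$, some $\pi\ne0$ therefore satisfies $C_\pi(u)=0$ for all such $u$.

Apply Proposition \ref{prop:construction} to $Q=C_\pi(u)\cdot(p(\Delta)u)(0)$, where $p$ is a cubic polynomial. By part (a) of the proposition, $j^2X_w(t)\overset d=j^2G_w(t)$ for every radial kernel $w$. By part (b), the trispectrum of $X_w$ is a nonzero multiple of
\[
 \Bigl(\sum_{j=1}^4p(-|\omega_j|^2)\,\pi\bigl((i\omega_l)_{l\ne j}\bigr)\Bigr)\prod_{j=1}^4\widehat\phi(\omega_j)\widehat w(\omega_j)
 \qquad\text{on }\{\omega_1+\dots+\omega_4=0\}.
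\]
Choose a point of this subspace where $\pi(i\omega_1,i\omega_2,i\omega_3)\ne0$ and the four lengths are distinct. Let $p$ have the roots $-|\omega_j|^2$, $j\le3$. The polynomial in parentheses is then nonzero at this point, and hence almost everywhere on the subspace.

The product is nonzero on a set of positive measure. Indeed, for a symmetric set $A\subset\{\widehat w\ne0\}$ of finite positive measure, the fourfold convolution of $\1_A$ equals $\|\1_A*\1_A\|^2>0$ at the origin. Thus the trispectrum is nonzero.

Finally, replace $\eta$ by $(\eta+\xi')/\sqrt2$, where $\xi'$ is an independent Gaussian white noise. This preserves both properties. Apply (F4), conditionally on the original $\eta$, to $1$ and to the positive and negative parts of $g_F$. The resulting expectations depend only on the law of the $2$-jet at one point, so they take their Gaussian values. Regularity follows from (F2). Equations \eqref{morse} and \eqref{crofton} now give the equality of the expected functionals. \qed

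\subsection{Proof of Theorem \ref{thm:complete}}

(b) Take $X=Y+X_w$, where $\eta$ is independent of $Y$ and is given by Theorem \ref{thm:noise} with $r\ge2k$. The kernels $W*w$ are radial. By \eqref{jets} and Fubini's theorem, the moments of the volumes agree up to order $k$.

Some finite linear combination of values of $X_w$ has a nonzero $m$th cumulant. Its characteristic function differs from the Gaussian one at points arbitrarily close to the origin, where the factor coming from $Y$ is nonzero. Hence the laws of $X$ and $X^0$ differ.

(a) \emph{Step 1: an embedding.}
Let $l=2n+\binom{n+1}{2}$. Choose $W_1,\dots,W_l\in\mathcal W$ whose Fourier transforms have disjoint supports and satisfy $W_i*w\ne0$. Put $u_i=W_i*X^0$. Given $Y$, these are independent Gaussian fields with nondegenerate jets and increments.

Apply (F2) to the following two maps into $\R^l$:
\[
 (s,t)\mapsto(u_i(s)-u_i(t))_{i},\qquad (t,a)\mapsto\bigl(\langle a,(\nabla u_i(t),\nabla^2u_i(t))\rangle\bigr)_{i}.
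\]
Here $s\ne t$, and $a$ ranges over the unit sphere of $\R^n\times\operatorname{Sym}(n)$. Both parameter spaces have dimension less than $l$. Almost surely, therefore, $\mathbf u=(u_1,\dots,u_l)$ is an injective immersion. Moreover, at every point $t$, the vectors $(\nabla u_i(t),\nabla^2u_i(t))$ span $\R^n\times\operatorname{Sym}(n)$.

\emph{Step 2: a coupling.}
Let $\mathcal W_0\subset\mathcal W$ be a countable vector space over $\mathbb Q$ that contains the $W_i$, the $\Delta W_i$, and an approximate identity. The volumes are bounded, so their moments determine their joint law. We may therefore couple $X$ and $X^0$ so that $V_X(W,x)=V_{X^0}(W,x)$ for all $W\in\mathcal W_0$ and $x\in\mathbb Q$.

Fix a realization, and consider the two continuous maps
\[
 t\mapsto(W*X(t))_{W\in\mathcal W_0},\qquad t\mapsto(W*X^0(t))_{W\in\mathcal W_0}.
\]
By the Cram\'er--Wold theorem, they send Lebesgue measure on $B$ to the same measure. The support of this measure is the image of $B$ under either map. Hence there is a surjection $\psi:B\to B$ such that
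\begin{equation}\label{psi}
 W*X=(W*X^0)\circ\psi\quad\text{on }B,\qquad W\in\mathcal W_0 .
\end{equation}
Since $\psi=\mathbf u^{-1}\circ(W_i*X)_i$, this map is continuous on $B$ and smooth in its interior.

\emph{Step 3: rigidity.}
Applying \eqref{psi} to $W_i$ and $\Delta W_i$ gives $\Delta(u_i\circ\psi)=(\Delta u_i)\circ\psi$. As in the classical description of maps that commute with the Laplacian \cite{Wat73}, we expand this identity by the chain rule:
\[
 \operatorname{tr}\bigl((D\psi\,D\psi^\top-I)\,\nabla^2u_i\circ\psi\bigr)+\langle\Delta\psi,\nabla u_i\circ\psi\rangle=0,\qquad i\le l .
\]
The spanning property forces $D\psi\,D\psi^\top=I$. Thus $\psi$ is a rigid motion. Since it maps $B$ onto $B$, it belongs to $O(n)$.

Both fields are almost surely tempered, so both sides of \eqref{psi} are real analytic. The identity therefore holds on all of $\R^n$, and the approximate identity gives $X=X^0\circ\psi$.

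Let $O$ be an independent Haar-distributed matrix. Then $\psi O$ is Haar distributed and independent of $X^0$. By isotropy,
\[
 X\overset d=X\circ O=X^0\circ(\psi O)\overset d=X^0 .\qed
\]

\appendix
\section{}

\subsection{Jets of solutions and proof of Lemma \ref{lem:relation}}\label{app:count}

We show that the jets in question depend on $O(D^{n-1})$ parameters, whereas the space of all $D$-jets has dimension $\binom{D+n}{n}$. The count is of the kind used in the theory of holonomic functions \cite{Ber72}. All constants depend only on $n$ and $r$.

Identify the $D$-jet of $u$ at the origin with the functional $\ell(p)=p(\partial)u(0)$ on polynomials $p(\omega)$ of degree at most $D$. Fix a nonzero coefficient array $c=(c_{\alpha\beta})$. Differentiating \eqref{pde} at the origin gives
\begin{equation}\label{conditions}
 \ell(p_\mu)=0\quad(|\mu|\le D-r),\qquad
 p_\mu=\sum c_{\alpha\beta}\,(\mu)_\alpha\,\omega^{\mu-\alpha+\beta},
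\end{equation}
where $(\mu)_\alpha$ is the multi-index falling factorial.

Let $\delta$ be the lexicographically largest value of $\beta-\alpha$ for which $c_{\alpha\beta}\ne0$. Then
\[
 b(\mu)=\sum_{\beta-\alpha=\delta}c_{\alpha\beta}(\mu)_\alpha
\]
is a nonzero polynomial in $\mu$ of degree at most $r$. It has at most $r(D+1)^{n-1}$ zeros in $\{0,\dots,D\}^n$. If $b(\mu)\ne0$, the leading monomial of $p_\mu$ is $\omega^{\mu+\delta}$, so these $p_\mu$ are linearly independent. Therefore the solutions $\ell$ of \eqref{conditions} form a vector space of dimension at most
\[
 \binom{D+n}{n}-\binom{D-r+n}{n}+r(D+1)^{n-1}=O(D^{n-1}).
\]

The pairs $(c,\ell)$ that satisfy \eqref{conditions} with $c\ne0$ form a semialgebraic set. It has dimension $O(D^{n-1})$, because $c$ ranges over a space of fixed dimension.

For $h\in\cH_r$, the jet $J(h)$ is a polynomial function of the coefficients of $p_1,\dots,p_r$ and of the $(D+r)$-jets of $u_1,\dots,u_r$. Polynomial maps do not increase the dimension of semialgebraic sets, and a semialgebraic set has the same dimension as its Zariski closure \cite[Section 2.8]{BCR98}. Hence $J(\cH_r)$ lies in an algebraic set of dimension $O(D^{n-1})$.

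For large $D$, some nonzero polynomial therefore vanishes on $J(\cH_r)$. Since this set is a cone, every homogeneous component of the polynomial vanishes on it. Take $Q_0$ to be a nonzero component. Its degree is positive because $0\in J(\cH_r)$. \qed

\subsection{Counts of critical points and proof of Lemma \ref{lem:transfer}}\label{app:transfer}

At each point, $(X_w,\nabla X_w)$ has a fixed nondegenerate Gaussian law. Apply (F2) to $\nabla_FX_w$, to its restrictions to the proper faces of $F$, and to $(X_w-x,\nabla_FX_w)$. This shows that $X_w$ is almost surely regular. The same holds for $G_w$.

Write $S=S_{F,g}$ and $a=\dim F$. If $a=0$, then $S$ is a bounded function of one jet and needs no approximation. Suppose that $a\ge1$. By (F1), there are Cameron--Martin functions $h=(h_1,\dots,h_a)$ of $G_w$ such that the matrix $\Lambda(t)=(\nabla_Fh_1(t),\dots,\nabla_Fh_a(t))$ is invertible on $\overline F$.

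For $0<\epsilon\le1$, let $S_\epsilon(f)$ be the average of $S(f-z\cdot h)$ over the ball $B_\epsilon=\{z\in\R^a:|z|<\epsilon\}$. Put $Z(t)=\Lambda(t)^{-1}\nabla_Ff(t)$. The area formula gives
\[
 S_\epsilon(f)=\frac1{|B_\epsilon|}\int_F\1\{|Z(t)|<\epsilon\}\,|\det DZ(t)|\;g\bigl(j^2f(t)-Z(t)\cdot j^2h(t)\bigr)\,\dd t .
\]
The integrand is a Borel function of $(t,j^2f(t))$ with polynomial growth in the jet. By \eqref{jets} and Fubini's theorem, all joint moments of order at most $k$ of such approximations are the same for the two noises.

For regular $f$, we have $S_\epsilon(f)=S(f)$ when $\epsilon$ is small. Jensen's inequality, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
 \sup_{\epsilon\le1}\E|S_\epsilon(G_w)|^{k+1}
 \le\sup_{|z|\le1}\E\bigl[S_{F,1}(G_w-z\cdot h)^{k+1}\bigr]
 \le C\,\E\bigl[S_{F,1}(G_w)^{2k+2}\bigr]^{1/2},
\]
and the last expression is finite by (F3). Hence $S_\epsilon(G_w)\to S(G_w)$ in $L^k$.

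Because $k$ is even, the equality of moments yields
\[
 \E|S_\epsilon(X_w)-S_{\epsilon'}(X_w)|^k=\E|S_\epsilon(G_w)-S_{\epsilon'}(G_w)|^k .
\]
Thus $S_\epsilon(X_w)$ is Cauchy in $L^k$. By regularity, its limit is $S(X_w)$. H\"older's inequality now allows us to pass to the limit in every joint moment of order at most $k$. \qed

\end{document}
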